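\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tf}{\mathfrak t}
\newcommand{\kf}{\mathfrak k}
\newcommand{\zf}{\mathfrak z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}

\title{Hyperk\"ahler Implosion and K3 Surfaces}
\author{Claude}
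\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use twistor theory and Kronheimer's quivers to construct an implosion for K3 surfaces: a single quaternionic K\"ahler space whose torus reductions give all Ricci-flat K3 surfaces and K3 orbifolds. Over a dense collection of hyperbolic three-spaces in the period domain we obtain complete spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Implosion assembles a whole family of reductions into one space with a torus action. In the symplectic setting of Guillemin, Jeffrey and Sjamaar \cite{GJS} the family consists of the coadjoint orbits of a compact group. In the hyperk\"ahler setting it consists of the Kostant varieties. These are indexed by a triple $\tau$ in a Cartan subalgebra, and $\tau$ is to be the moment map of the torus.

The hyperk\"ahler implosion for $SU(n)$ was built from quivers in \cite{DKS}. For general groups, Bielawski \cite{Bie} had obtained the part where $\tau$ is regular from Nahm's equations, with a regularised metric depending on a parameter $b$. Dancer, Kirwan and R\"oser \cite{DKR} proposed adding the remaining strata by collapsing wherever roots vanish on $\tau$. Crooks and Mayrand \cite{CM} have now constructed the implosion, with its singular strata, for every semisimple group.

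The Ricci-flat metrics on a K3 surface form a family of the same kind. They are indexed by the triple $\tau$ of K\"ahler classes, and become singular exactly when a root of the K3 lattice vanishes on $\tau$. It is natural to ask for their implosion. Here, however, the metrics are not explicit and there are infinitely many roots. The triple also obeys quadratic equations, which no moment map of a locally free torus action on a positive definite hyperk\"ahler manifold can satisfy (Remark \ref{null}).

We shall see that the implosion exists nevertheless. It is a hyperk\"ahler cone with four negative directions, that is, the Swann bundle of a quaternionic K\"ahler space, and Bielawski's parameter $b$ becomes one of its coordinates. Let $\Lambda$ be the K3 lattice and put $T=\mathrm{Hom}(\Lambda,\R/\Z)$.

\begin{theorem}\label{main}
There is a locally compact Hausdorff space $\cQ$ with an action of $T$ and the following properties.
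\begin{enumerate}
\item The dense open set where $T$ acts freely is a quaternionic K\"ahler manifold of dimension $84$ and negative scalar curvature, on which $T$ acts by isometries. Every other point has a neighbourhood which is a quaternionic K\"ahler quotient of a smooth manifold by the gauge group of an affine ADE quiver.
\item The moment map $\mu$ of $T$ on the Swann bundle of $\cQ$ takes as values all the period triples $\tau$ of hyperk\"ahler K3 surfaces and K3 orbifolds $X_\tau$. The space $\mu^{-1}(\tau)/T$ is the product of $X_\tau$ with a half-line, and the three K\"ahler forms induce on it those of $X_\tau$.
\item The stabiliser of a point lying over $x\in X_\tau$ is the subtorus generated by the vanishing cycles at $x$.
\end{enumerate}
\end{theorem}

The space $\cQ$ depends on choices, and we do not claim that it is complete. We do obtain completeness for three-parameter families.

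\begin{theorem}\label{complete}
Let $L\subset\Lambda$ be a primitive sublattice of signature $(3,1)$ with no non-zero null vector, and suppose that $L^\perp$ contains no root. The K3 surfaces and orbifolds with periods in $L\otimes\R$ are the reductions, in the same sense, of a twelve-dimensional quaternionic K\"ahler space $\cQ_L$ by a four-torus. This space is smooth off a locally finite union of copies of $T^3\times\R_+$. It is complete: bounded subsets of its smooth part are relatively compact in $\cQ_L$. The periods arising from such lattices $L$ are dense.
\end{theorem}

Our metric is a form of the generalised Gibbons--Hawking ansatz \cite{HKLR,PP}. For one fixed hyperk\"ahler metric in place of a family, it reduces to the quaternionic K\"ahler metric on a bundle studied in \cite{GLPS,Fow}. The homogeneous spaces of \cite{Cor} have the same shape with a flat fibre, and a similar fibration is predicted in heterotic string theory \cite{ALPV}. Twistor gluing constructions of K3 metrics near a Kummer orbifold go back to \cite{Top,LS}.

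In $\S3$ we attach a quaternionic K\"ahler metric to a family of hyperk\"ahler manifolds over the period domain. The only obstruction lies in a sheaf cohomology group, which vanishes for the whole domain. To use this we must continue the K3 family across the walls. This is done in $\S4$, where we show that near any orbifold point all nearby K3 metrics are Kronheimer quotients of a smooth family of curved metrics. In $\S5$ we perform the collapsing and prove Theorem \ref{main}. Finally $\S6$ treats lattices of rank four.

{\bf Notation}. The indices $(ijk)$ run over cyclic permutations of $(123)$. We take $I_1I_2=I_3$, $\omega_i=g(I_i\cdot,\cdot)$ and $d^c_if=g(I_i\nabla f,\cdot)$. Moment maps satisfy $d\mu^\xi=-\iota_\xi\omega$.

\section{K3 orbifolds and ALE spaces}

We first collect the facts that we shall need. Let $H=\Lambda\otimes\R$, with intersection form $q$, and $\tf=H^*$. Let $\Gr$ be the contractible manifold of positive three-planes in $H$, which we orient continuously. Over $\Gr$ we have $H=H^+\oplus H^-$ and $T\Gr=\mathrm{Hom}(H^+,H^-)$. We give $H^-$ the inner product $\langle\,,\rangle=-q$. A local oriented orthonormal frame $\tau_i$ of $H^+$ satisfies
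\begin{equation}\label{structure}
d\tau_i=\kappa_k\tau_j-\kappa_j\tau_k+\psi_i,\qquad d\kappa_i=-\kappa_j\wedge\kappa_k+\langle\psi_j\wedge\psi_k\rangle ,
\end{equation}
where $\psi_i(v)=v\tau_i=:v_i$.

Let $\mathbb D=\{[\sigma]:q(\sigma,\sigma)=0,\ q(\sigma,\bar\sigma)>0\}\subset\mathbb P(H_\C)$, with hyperplane bundle $\cL$. A point $u\in\Gr$ determines the conic $C_u=\mathbb D\cap\mathbb P(H^+_u\otimes\C)$. It also determines the finite root system $R_u$ of vectors in $\Lambda$ of square $-2$ orthogonal to $H_u^+$. We call $u$ \emph{regular} if $R_u$ is empty. The other points form a locally finite union of walls of codimension three.

\begin{itemize}
\item[(K1)] For each $u$ there is a marked hyperk\"ahler K3 orbifold $X_u$, with K\"ahler forms $\omega(\tau)$ of class $\tau\in H_u^+$. Its singular points $x$ correspond to the irreducible components $R_x$ of $R_u$. For regular $u$ it is unique up to a unique marked isometry. In general its metric is the limit, smoothly away from the exceptional curves, of the Ricci-flat metrics on a minimal resolution as their K\"ahler class tends to that of $X_u$ \cite{KT,Kob,CT}.
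\item[(K2)] A complex K3 surface with ADE singularities has a universal deformation, whose base is open in the quotient of $\mathbb D$ by the Weyl group of the singularities. Its pull-back to $\mathbb D$ is the contraction of the universal deformation of the minimal resolution. It does not depend on the Weyl chamber used in the marking \cite{BR,BW}.
\end{itemize}

Next let $\Gamma\subset Sp(1)$ be finite and non-trivial. Let $M$ be Kronheimer's flat space of representations of the McKay quiver, with gauge group $K=\prod U(n_a)/U(1)$ and moment map $\nu$. There are no non-zero $K$-fixed vectors. Write $\zf^*$ for the space of central levels. The following can be found in \cite{Kro,KN,CS,CBH}.

\begin{itemize}
\item[(A1)] We have $\nu^{-1}(0)/K=\HH/\Gamma$, and $K$ acts freely on $\nu^{-1}(0)\setminus\{0\}$.
\item[(A2)] The affine complex-symplectic quotients $Y_\lambda$, $\lambda\in\zf_\C^*$, have a simultaneous resolution $\tilde{\mathcal Y}$. It is the semi-universal deformation of the minimal resolution $\tilde Y$ of $\C^2/\Gamma$. The period map identifies $\zf^*_\C$ linearly with $H^2(\tilde Y,\C)$, and the characters of $K$ with $H^2(\tilde Y,\Z)$.
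\item[(A3)] Simple representations at level $\lambda$ have as dimension vectors affine roots orthogonal to $\lambda$. The points of $Y_\lambda$ are the semisimple representations, and its smooth points are the simple ones. At a singular point, the dimension vectors of the summands span the lattice of vanishing cycles.
\end{itemize}

\section{Families of Hyperk\"ahler Manifolds over the Period Domain}

In this section $H$ may have any signature $(3,m)$ with $m\ge1$. By a \emph{family} over an open set $U\subset\Gr$ we mean a submersion $\cX\to U$ with connected hyperk\"ahler fibres. The K\"ahler forms $\omega(\tau)$ are to depend linearly on $\tau\in H^+$, with $\omega_i=\omega(\tau_i)$ the standard triple. The fibres need not be compact.

\subsection{Connections}
Given a horizontal distribution on $\cX$, we write $\tilde v$ for the lift of $v$ and $\Omega(v,w)=[\tilde v,\tilde w]-\widetilde{[v,w]}$ for the curvature. Forms on the fibres are extended by zero on horizontal vectors. Their derivative along the fibres is $d_X$, and their Lie derivative along $\tilde v$ is $D_v$. We put $(D_v\omega)(\tau)=D_v(\omega(\tau))-\omega(d\tau(v)^+)$.

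\begin{definition}
The connection is \emph{twistorial} if
\begin{itemize}
\item[(T1)] $(D_v\omega)(\tau)=0$ whenever $v\tau=0$;
\item[(T2)] $\iota_{\Omega(v,w)}\omega(\sigma)=0$ whenever $\sigma\in H^+_\C$ is null and $v,w$ are complex tangent vectors with $v\sigma=w\sigma=0$.
\end{itemize}
\end{definition}

Let $S=\{(u,[\sigma]):[\sigma]\in C_u\}$. The projection $S\to\mathbb D$ is a bundle of hyperbolic spaces. Let $\cD\subset T_\C S$ be the preimage of $T^{0,1}\mathbb D$. It contains $T^{0,1}C_u$, and the quotient is $\{v:v\sigma=0\}$.

Suppose that $\cK\to\cN$ is a holomorphic submersion over an open set in $\mathbb D$, with a real structure and a real $\cL$-valued relative symplectic form. Consider the real sections over the conics $C_u$ whose vertical normal bundle is a sum of copies of $\cO(1)$. By \cite{Kod,HKLR} they form a family, wherever the resulting metrics are positive definite. It comes with evaluation maps $\ev_\sigma$ to the fibres $\cK_\sigma$.

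\begin{lemma}\label{kodaira}
This family has a natural twistorial connection. The lift of a real vector $v$ with $v\sigma=0$ is annihilated by $d\,\ev_\sigma$.
\end{lemma}

\begin{proof}
The normal bundle $N$ of a section is an extension of $H^-\otimes\cO(2)$ by copies of $\cO(1)$. It splits uniquely, because $\cO(-1)$ has no cohomology. The induced splitting of $H^0(N)$ is the connection. If $v\sigma=0$ then the section $\tilde v$ of $N$ vanishes at $\sigma$. This gives the last statement, and hence (T1), as $\omega(\sigma)$ is pulled back by $\ev_\sigma$.

For the same reason, the preimage of $T^{0,1}\cK$ under $\ev:\cX\times_US\to\cK$ is spanned by $\ker\omega(\sigma)$ and the lift of $\cD$. This preimage is involutive, which gives (T2).
\end{proof}

\subsection{Potentials}
If $V$ is a function on $\cX$ with values in the symmetric bilinear forms on $H^-$, let $V_i=V(\psi_j\wedge\psi_k)$. Thus $V_i(v,w)=V(v_j,w_k)-V(w_j,v_k)$.

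\begin{definition}
A \emph{potential} for a family with connection consists of such a $V$ and a closed $\tf$-valued two-form $F$ on $\cX$ with
\begin{equation}\label{potential}
F(\tau_i)=\omega_i+V_i+E_i ,
\end{equation}
where the \emph{error} $E_i$ is pulled back from $U$. The potential is \emph{exact} if $E=0$.
\end{definition}

\begin{proposition}\label{existence}
\begin{enumerate}
\item A connection with a potential is twistorial, and any two of its potentials differ by terms pulled back from $U$.
\item If $U$ is contractible and the fibres have $b_1=0$, every twistorial connection has a potential. It may be chosen invariant under any compact group of fibrewise symmetries.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Substitute \eqref{potential} into $d(F(\tau_i))=d\tau_i\wedge F$. The components with one and with two horizontal arguments give the following identities on the fibres:
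\begin{align}
(D_v\omega)(\tau_i)&=F(v_i),\label{first}\\
d_XV_i(v,w)-\iota_{\Omega(v,w)}\omega_i&=\iota_{\tilde w}F(v_i)-\iota_{\tilde v}F(w_i).\label{second}
\end{align}
They imply (T1) and (T2), since
\begin{equation}\label{Vsigma}
V_2+\mathrm iV_3=\mathrm iV(\psi_1\wedge(\psi_2+\mathrm i\psi_3)).
\end{equation}
Equation \eqref{first} determines $F$ on the fibres. Take $i=1$ in \eqref{second}. The choice $v=\alpha\otimes\tau_2$, $w=\beta\otimes\tau_3$ determines $d_XV$. The choice $v=\alpha\otimes\tau_1$, $w=\beta\otimes\tau_2$, made in all frames, then determines the mixed part of $F$. So the difference of two forms $F$ is horizontal and closed, and hence is a pull-back.

(2) By (T1) there are closed two-forms $h(\alpha)$ on the fibres, linear in $\alpha\in H^-$, with $(D_v\omega)(\tau_i)=h(v_i)$. Set $h=\omega$ on $H^+$. Then $h$ is $\tf$-valued and $D_vh$ vanishes on $H^+$. Differentiating this once more gives
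\begin{equation}\label{commutator}
d_X\iota_{\Omega(v,w)}\omega_i=(D_vh)(w_i)-(D_wh)(v_i).
\end{equation}

Apply (T2) with $\sigma=\tau_2+\mathrm i\tau_3$ and with its conjugate. We find $\Omega(\alpha\otimes\tau_1,\beta\otimes\tau_1)=0$ in every frame. Hence $\Omega_i=\Omega(\alpha\otimes\tau_j,\beta\otimes\tau_k)$ is symmetric in $\alpha,\beta$. Applying (T2) to $\alpha\otimes\tau_1$ and $\beta\otimes\sigma$ gives $I_2\Omega_2=I_3\Omega_3$, and cyclically. Thus $\Omega_i=-I_iY(\alpha,\beta)$ for a single vector field $Y(\alpha,\beta)$.

By \eqref{commutator} the one-form $g(Y,\cdot)=\iota_{\Omega_1}\omega_1$ is $d_X$-closed. So $Y=\nabla V$ for some symmetric $V$, and
\begin{equation}\label{curvature}
\Omega=-\sum_lI_l\nabla V_l,\qquad \iota_\Omega\omega_1=d_XV_1-d_3^cV_2+d_2^cV_3 .
\end{equation}
Here and below, primitives along the fibres can be chosen smoothly by using local sections and a partition of unity on $U$.

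Now \eqref{commutator} with $i=1$, $v=\alpha\otimes\tau_2$ and $w=\beta\otimes\tau_1$ reads $(D_vh)(\beta)=-d_Xd_2^cV(\alpha,\beta)$. Define a mixed $\tf$-valued two-form $\gamma$ by
\begin{equation}\label{gamma}
\iota_{\tilde v}\gamma(\beta)=-\sum_ld^c_lV(v_l,\beta^-).
\end{equation}
Then $d(h+\gamma)$ has no component with two or more vertical arguments. Its component with one vertical argument is therefore $d_X$-closed, and we may cancel it by adding a horizontal two-form $f$. The derivative of $F=h+\gamma+f$ is now horizontal and closed, so it is pulled back from $U$. Absorbing a primitive in $f$, we have $dF=0$.

We have $F(\tau_1)=\omega_1+f(\tau_1)$. The calculation leading to \eqref{second}, with \eqref{gamma}, gives
\[
d_Xf(\tau_1)-\iota_\Omega\omega_1=d_3^cV_2-d_2^cV_3 .
\]
By \eqref{curvature} the form $f(\tau_1)-V_1$ is constant along the fibres, which is \eqref{potential}. Invariance is obtained by averaging.
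\end{proof}

\subsection{Removing the Error}
The next step is an instance of the double fibration transform.

\begin{proposition}\label{error}
Near any point of $U$, a potential can be made exact by adding terms pulled back from the base. If $U=\Gr$ this can be done globally.
\end{proposition}

\begin{proof}
Let $\sigma$ be a non-vanishing local holomorphic section of $\cL^{-1}$, regarded as an $H_\C$-valued function on $S$. Then $\cD=\ker d\sigma$. Evaluate the derivative of \eqref{potential}, contracted with $\sigma$, on the lifts of three vectors in $\cD$. The term $d\sigma\wedge F$ vanishes. So does $d(\omega(\sigma))$, which has no purely horizontal part. By \eqref{Vsigma} the term in $V$ lies in the differential ideal generated by $d\sigma$, and vanishes too. Hence $E(\sigma)|_\cD$ is a closed element of the complex $\Lambda^\bullet\cD^*\otimes\cL$.

Locally $S$ is $\C^{m+1}\times\R^m$, so this complex is a fine resolution of the inverse image sheaf of $\cO(\cL)$. The fibres of $S\to\mathbb D$ are contractible, so its cohomology is that of $\cL$ on $\mathbb D$ \cite{Buc}. By the theorem of Schmid and Wolf \cite{SW}, coherent sheaves on a flag domain with reductive isotropy have no cohomology above the dimension of the base cycle. Here the base cycle is a conic, so $H^2(\mathbb D,\cL)=0$. The corresponding group for germs along one conic also vanishes, by Cartan's Theorem B and Mayer--Vietoris for two closed hemispheres.

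In both cases, then, $E(\sigma)|_\cD=d_\cD A$ for some $A$. Since $H^1(C_u,\cO(2))=0$ we may assume that $A$ vanishes on $T^{0,1}C_u$. As $E(\sigma)$ is annihilated by $T^{0,1}C_u$, it follows that $A$ is holomorphic along each conic. It is a section of the quotient of $T_\C^*\Gr\otimes\cO(2)$ by a trivial bundle, so it lifts to a one-form on the base with values in $(H^+_\C)^*\subset\tf_\C$. Replace $F$ by $F-d\,\mathrm{Re}\,A$. The new error $E(\sigma)$ vanishes on $\cD$, because this condition is preserved by conjugation.

Fix $\alpha,\beta\in H^-$ and put $t(x;y,z)=E(x)(\alpha\otimes y,\beta\otimes z)$. This vanishes if $x$ is null and $y,z\perp x$. The part of $t$ skew in $y,z$ is $Gx\cdot(y\times z)$ for a matrix $G$ with $Gx\cdot x=0$ on null vectors. So $G$ is the sum of a scalar and a skew matrix. For null $x$ the symmetric part is $(x\cdot y)(a\cdot z)+(x\cdot z)(a\cdot y)$, where $a$ is a holomorphic function on the conic and hence constant. Altogether
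\[
E_i=\psi_i\wedge A^-+B(\psi_j\wedge\psi_k),
\]
with $B$ symmetric and $A^-$ a one-form with values in $(H^-)^*\subset\tf$. Since $(dA^-)(\tau_i)=-\psi_i\wedge A^-$, the potential $(V+B,F+dA^-)$ is exact.
\end{proof}

\subsection{The Metric and its Moment Map}
Let $(V,F)$ be exact. Let $P\to\cX$ be a principal bundle for a torus with Lie algebra $\tf$, with a connection $\theta$ of curvature $F$. Put $\theta_i=\theta(\tau_i)$ and $\theta^-=\theta|_{H^-}$. For a real number $b$ write $V+b=V+b\langle\,,\rangle$, and set
\begin{equation}\label{Xi}
\Xi_i=\omega_i+\psi_i\wedge\theta^-+(V+b)(\psi_j\wedge\psi_k).
\end{equation}

\begin{proposition}\label{metric}
On the subset of $P\times\R$ where $b>0$ and $V+b>0$, the metric
\begin{equation}\label{g}
g=\frac{db^2+\sum\theta_i^2}{b^2}+\frac1b\Big(g_X+\sum_i(V+b)(\psi_i,\psi_i)+(V+b)^{-1}(\theta^-,\theta^-)\Big)
\end{equation}
is quaternionic K\"ahler with negative scalar curvature. Its Swann bundle is the bundle of triples $(\rho\tau_i)$, $\rho>0$, and this triple is the moment map of the torus. On a level set the K\"ahler forms restrict to $\rho\,\omega_i$.
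\end{proposition}

\begin{proof}
By \eqref{structure} and \eqref{potential},
\[
d\theta_i=\kappa_k\wedge\theta_j-\kappa_j\wedge\theta_k+\psi_i\wedge\theta^-+\omega_i+V_i .
\]
So the forms $\eta_i=\kappa_i+\theta_i/b$ satisfy
\[
\Theta_i:=d\eta_i+\eta_j\wedge\eta_k=b^{-2}(\theta_i\wedge db+\theta_j\wedge\theta_k)+b^{-1}\Xi_i .
\]
Diagonalising $V+b$ at a point shows that the $\Theta_i$ are the fundamental forms of a quaternionic Hermitian structure with metric $g$. They obey $d\Theta_i=\eta_k\wedge\Theta_j-\eta_j\wedge\Theta_k$, so $g$ is quaternionic K\"ahler \cite{Swa}.

On the bundle of triples put $r=\rho b$. The closed forms
\[
d(r\eta_i)=dr\wedge\eta_i-r\,\eta_j\wedge\eta_k+r\Theta_i
\]
are the K\"ahler forms of the cone metric $r(g-r^{-2}dr^2-\sum\eta_i^2)$. This is the Swann metric, and its four negative directions show that the scalar curvature is negative. For $\xi\in\tf$ the moment map is $r\eta_i(\xi)=\xi(\rho\tau_i)$. On a level set $r\eta_i=\rho\theta_i$ and $d\theta_i=\omega_i$.
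\end{proof}

\begin{remark}\label{null}
The signature is forced. Suppose that a moment map for $\tf$ satisfies $q(\mu_i,\mu_j)=\rho^2\delta_{ij}$, and let $\xi_i$ be the generator $q(\mu_i,\cdot)$ at a point. Differentiating gives $I_1\xi_1=I_2\xi_2$, so $|\xi_1|^2=\omega_3(\xi_1,\xi_2)=0$. The same equations account for the half-line in Theorem \ref{main}, which is a null direction.
\end{remark}

\subsection{Reduction}
Let $\cM\to U$ be a family of balls over a ball, with a connection and an exact potential $(V',F')$. Suppose that a compact group $K$ acts on the fibres, preserving these data and fixing the zero section. Let $\nu$ be the moment map vanishing on that section, and let $c:K\to T$ be a homomorphism.

Give $\cM\times T$ an invariant connection $\theta'$ with curvature $F'$, and let $K$ act on $T$ through $c^{-1}$. For $\xi\in\kf$ we then have $\theta_i'(\xi)=\nu_i^\xi-c(\xi)(\tau_i)$. Let $P_0$ be the common zero set of these functions. Then $P_0/(K\times T)$ is the family of hyperk\"ahler quotients of the fibres at the levels $c^*\tau$.

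\begin{lemma}\label{reduction}
Where $K$ acts freely on $\cM$, the quotient family has a connection and an exact potential, with torus bundle $P=P_0/K$. For large $b$ its metric \eqref{g} is the quaternionic K\"ahler quotient \cite{GL} of that of $\cM$. The lift of $\alpha\otimes\tau_1$ is represented by its lift to $\cM$ plus a vector in $I_1\kf$.
\end{lemma}

\begin{proof}
Fix $b$ with $V'+b>0$. The forms $\Xi'_i$ are a positive quaternionic triple on the kernel of the $\theta_i'$. Along $P_0$ we have $d(\theta'_i(\xi))=-\iota_\xi\Xi'_i$. Hence the $\theta'_i$ descend to forms $\theta_i$ on $P$, whose kernel is identified with $(\HH\kf)^\perp$ and inherits a positive triple $\Xi_i$.

Let $\tf^-$ be the annihilator of $H^+$. For $\xi\in\tf^-$ we have $\iota_\xi\Xi_i=-\xi(\psi_i)$. So the kernel is the orthogonal sum of $\tf^-$, the three spaces $I_i\tf^-$, and a complement, which projects onto the vertical tangent space of the quotient. Take $\bigoplus I_i\tf^-$ as the horizontal space, and let $\theta^-$ be the orthogonal projection to $\tf^-$. Define $V+b$ to be the inverse of the metric on $\tf^-$. Then $\Xi_i$ has the form \eqref{Xi}, which says that $(V,d\theta)$ is an exact potential.

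The metric \eqref{g} is determined by the $\eta_i$, so it is the quotient metric. Finally, a vector $I_1\xi$ on $P$ is represented by $I_1(\xi-\xi')$ with $\xi'\in\kf$. Upstairs $I_1\tf^-$ is the lift of $H^-\otimes\tau_1$, which gives the last statement.
\end{proof}

\section{Degenerating K3 Metrics as Hyperk\"ahler Quotients}

We return to the K3 lattice. Fix $o\in\Gr$ and write $C=C_o$. By (K2), the universal deformations of the fibres of the twistor space of $X_o$ glue to a flat family $\cK\to\cN$ over a neighbourhood of $C$ in $\mathbb D$. By universality the real structure extends to $\cK$. There is also an $\cL$-valued relative two-form with period $\sigma$. We shall shrink $\cN$ freely.

Let $p\in X_o$ be a singular point with tangent cone $\HH/\Gamma$, and take $M$ and $K$ as in $\S2$. By (A2) the restriction map $\Lambda\to H^2(\tilde Y,\Z)$ is the transpose $c^*$ of a homomorphism $c:K\to T$.

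The twistor space of $M$ is a sum of copies of $\cO(1)$. Extending $\cO(1)$ to a square root of $\cL$, we obtain a vector bundle $\mathbb M\to\cN$ with a real structure, an $\cL$-valued symplectic form and a complex moment map $\nu$. Our model for $\cK$ is
\[
\mathbb Y=\{\nu=c^*\sigma\}/\!\!/K_\C\longrightarrow\cN .
\]
Over $C$ this is the twistor space of $\HH/\Gamma$.

\subsection{Charts}
A \emph{chart} is a germ of a holomorphic isomorphism $\mathbb Y\to\cK$ over $\cN$, at a point of the curve of vertices over $C$, subject to two conditions. It preserves the two-forms, and over $C$ it is induced by maps of $\C^2$ tangent to the identity.

Let $y$ denote coordinates on $\cN$ vanishing along $C$, and $s$ linear coordinates on the fibres of $\mathbb M$. We call a map of $\mathbb M$ over $\cN$ \emph{admissible} if it is equivariant, preserves $\nu$ and the symplectic form, and has the form $s+O(|s|^2+|y||s|)$.

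\begin{lemma}\label{charts}
There are charts at every point of $C$. Any two differ by an automorphism of $\mathbb Y$ induced by a holomorphic admissible map.
\end{lemma}

\begin{proof}
We work with germs of simultaneous resolutions along the exceptional set $Z$. The singularity is rational, so $H^1(Z,\cO)=H^2(Z,\cO)=0$. Also $H^1(Z,\C)=0$. By the relative Poincar\'e lemma, vertical symplectic vector fields are therefore Hamiltonian, and the first cohomology of their sheaf is $H^2(Z,\C)\otimes\cO_{\rm base}$. In particular, a vector field on the base lifts so as to preserve the two-form if it annihilates the periods.

The equivariant Darboux theorem gives the required isomorphism over a disc in $C$. By versality it extends to an identification of the resolved family $\cK$ with $f^*\tilde{\mathcal Y}$, for some $f:\cN\to\zf^*_\C$ vanishing on $C$. The two-form of $\cK$ becomes $a\,\omega$, where $a$ is a function equal to $1$ over $C$. Extend $a$ to $\tilde{\mathcal Y}\times\cN$, and let $\Pi_t(\lambda,\sigma)$ be the period of $(1-t+ta)\omega$ on the fibre over $(\lambda,\sigma)$.

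Holomorphic two-forms vanish on $Z$. So $\Pi_t(0,\sigma)=0$, and for $\sigma\in C$ the derivative of $\Pi_t$ in $\lambda$ at $0$ is the identity. We can therefore solve $\Pi_t(f_t(\sigma),\sigma)=c^*\sigma$ uniquely for $f_t$, with $f_0=c^*\sigma$ and $f_1=f$. The families $f_t^*\tilde{\mathcal Y}$ have periods independent of $t$, so $\partial_t$ lifts. After subtracting a Hamiltonian field, the lift is the trivial one over $C$. Its flow gives a chart.

Now let $g$ be the automorphism relating two charts. Choose holomorphic coordinates $(\zeta,y)$ in which $c^*\sigma$ is linear in $y$. Let $m_t(\zeta,y,s)=(\zeta,t^2y,ts)$, with generator $\mathsf e$. The field $g_*\mathsf e-\mathsf e$ is vertical and symplectic. Its Hamiltonian $\phi$ extends to an invariant function on $\mathbb M$, which we may take to vanish at $s=0$.

As $g$ is tangent to the identity over $C$, the terms of $\phi$ of weight at most two give the zero vector field on $\mathbb Y$, and we discard them. Then $t^{-3}\phi\circ m_t$ is regular at $t=0$. The flow of this Hamiltonian, with the appropriate sign, gives at time one an admissible map $\tilde g$ with $\tilde g_*\mathsf e=\mathsf e+X_\phi$.

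On $\mathbb Y$ the automorphism $\tilde g^{-1}g$ commutes with $m_t$, so it is the identity over $C$. If it were not the identity, its lowest order term in $y$ would give a vector field of weight at most $-2$ on $\C^2/\Gamma$. There is no such field.
\end{proof}

\subsection{The Curved Quiver Space}
The charts need not fit together holomorphically. We shall instead patch them smoothly, and absorb the discrepancy into the complex structure of $\mathbb M$.

\begin{proposition}\label{curved}
A neighbourhood of the zero section in $\mathbb M$ has a complex structure with the following properties.
\begin{enumerate}
\item The projection to $\cN$, the symplectic form, $\nu$ and the action of $K$ are holomorphic, and the real structure is antiholomorphic.
\item The zero section is holomorphic, and the normal bundle of $C$ is unchanged.
\item There is a real map $\Phi:\mathbb Y\to\cK$, a symplectic isomorphism near the vertex on each fibre, which takes holomorphic curves in $\{\nu=c^*\sigma\}$ to holomorphic curves in $\cK$.
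\end{enumerate}
\end{proposition}

\begin{proof}
For $\zeta\in C$ let $\cN_\zeta$ be the section of $\cN$ near $\zeta$ by the hyperplane orthogonal to the line $\zeta^\perp\cap H_o^+$. These complex submanifolds foliate $\cN$ and are permuted by conjugation. Projection to $H_o^-$ gives coordinates $y$ on the leaves in which $c^*\sigma$ is linear, and hence a global scaling $m_t$. Call a smooth map \emph{leafwise holomorphic} if it is holomorphic over each leaf.

Let $\mathcal G$ be the sheaf on $C$ of automorphisms of $\mathbb Y$ that are locally induced by leafwise holomorphic admissible maps. By Lemma \ref{charts}, charts composed with elements of $\mathcal G$ form a $\mathcal G$-torsor. It descends to the quotient of $C$ by the antipodal map.

If $g\in\mathcal G$, then $g_t=m_t^{-1}gm_t$ is a smooth path in $\mathcal G$ with $g_0=1$. Two local sections $\Phi'$ and $\Phi'g$ of the torsor can thus be joined by $\Phi'g_{\chi(\zeta)}$, for a cut-off function $\chi$. Induction over a finite cover gives a global real section $\Phi$.

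Locally $\Phi$ is a chart composed with the map induced by an admissible $\tilde g$. Let $\bar Z$ be a $(0,1)$-vector field on $\cN$ with $\bar Z\bar\zeta=1$, lifted to $\mathbb M$ by a holomorphic trivialisation. It preserves the leafwise holomorphic functions. The pull-back by $\tilde g$ of $T^{0,1}\mathbb M$ is spanned by the $(0,1)$-vectors along the leaves together with $\bar Z+X_\phi$. Here $\phi$ is invariant and leafwise holomorphic, and $\phi=O(|s|^3+|y||s|^2)$.

All these local fields $X_\phi$ induce the same field on $\mathbb Y$, since it is determined by $\Phi$. Patch the functions $\phi$ by a partition of unity on $C$, and average under the real structure. The resulting distribution is still involutive, because $\phi$ is leafwise holomorphic and there is only one transverse direction. So it defines a complex structure.

Property (1) holds because $X_\phi$ is Hamiltonian and $\phi$ is invariant. Property (2) follows from the order of vanishing of $\phi$. Property (3) holds because the induced field on $\mathbb Y$ is unchanged.
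\end{proof}

Apply Lemma \ref{kodaira} to the sections near $C$. We obtain a family of balls $M_u$, for $u$ near $o$, with an action of $K$ and a twistorial connection. The metric at the centre of $M_o$ is that of $M$, so the metrics are positive definite. The restriction of $\nu$ to a section is its hyperk\"ahler moment map. By Propositions \ref{existence} and \ref{error} there is an invariant exact potential, so Lemma \ref{reduction} applies.

\subsection{Identifying the Quotients}

\begin{theorem}\label{local}
For $u$ near $o$, the orbifold $X_u$ is the union of a smooth deformation of the complement of small balls about the singular points of $X_o$ and, for each such point, an open set in the hyperk\"ahler quotient of $M_u$ by $K$ at level $c^*\tau$. The smooth points of the $X_u$ form a family with a twistorial connection.
\end{theorem}

\begin{proof}
\emph{Gluing.} By Proposition \ref{curved}, points of the quotient of $M_u$ give real sections of $\cK$ over $C_u$. Let $u=o$, and rescale by $m_t$ with $t\to0$. These sections converge to the twistor lines of $\HH/\Gamma$, smoothly on a shell by (A1). So do the twistor lines of $X_o$. By Kodaira's uniqueness theorem the two families of sections coincide on a shell $r\le|s|\le4r$, for $r$ small.

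Lemma \ref{kodaira} deforms the twistor lines of $X_o$ outside the balls of radius $r$. For $u$ near $o$, uniqueness again identifies the shell in this exterior part with the shell in the quotient. Gluing gives compact spaces $X'_u$, with continuous maps $\ev_\sigma:X'_u\to\cK_\sigma$ for $\sigma\in C_u$.

On both parts the lift of $\alpha\otimes\tau_1$ is annihilated by $d\,\ev_\sigma$ for $\sigma=\tau_2+\mathrm i\tau_3$, by Lemmas \ref{kodaira} and \ref{reduction}. On the shell this determines the lift, so the two connections agree.

\emph{Evaluation.} Suppose that $\sigma=\tau_2+\mathrm i\tau_3$ is orthogonal to no root of $R_o$ outside $R_u$. We claim that $\ev_\sigma$ is bijective. We use King's argument \cite{Kin}, in the linear coordinate $z=s(\sigma)$ on $M_u$. We may suppose that the part of $M_u$ we are using lies in a coordinate ball.

Let $z$ lie in the level set, and consider a subrepresentation. By (A3) and the choice of $\sigma$, its dimension vector is orthogonal to $c^*\tau_1$. So $\nu_1^\xi(z)=0$, where $\xi\in\kf$ is given by orthogonal projection to the subrepresentation. The flow of $I_1\xi$, in one direction, stays in the ball and converges to a zero of $\xi$. There $\nu_1^\xi=0$, since the zeros of $\xi$ form a linear subspace. But $\nu_1^\xi$ is strictly monotone along non-constant flow lines. Hence $\xi$ fixes $z$, and the subrepresentation splits. Thus $z$ is semisimple.

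If $\exp(\mathrm i\xi)z$ also lies in the level set, then the path $\exp(\mathrm it\xi)z$, $0\le t\le1$, stays in the ball by convexity of the norm. By monotonicity it is constant. So $\ev_\sigma$ is injective on each quotient.

For $u$ near $o$ the map $\ev_\sigma$ is also injective on the exterior part, and the regions $|s|\le2r$ and $|s|\ge3r$ have disjoint images. So it is injective on $X'_u$. By (A3), points with non-trivial stabiliser go to singular points of $\cK_\sigma$. The other points go to smooth ones, and there $\ev_\sigma$ is a local symplectic isomorphism. The image is closed and meets the connected smooth locus in an open set, which proves the claim.

\emph{Periods.} If $u$ is regular, the claim applies to a connected dense set of $\sigma\in C_u$. So $X'_u$ is a marked K3 surface with $[\omega(\sigma)]=\sigma$, and $X'_u=X_u$ by (K1).

In general, fix $\sigma$ as in the claim, and approach $u$ through regular planes $u'$ containing $\tau_2,\tau_3$. Then $\ev_\sigma:X_{u'}\to\cK_\sigma$ is the minimal resolution. By construction the metrics converge to that of $X'_u$ on the smooth locus. By (K1) again, $X'_u=X_u$.
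\end{proof}

\begin{proposition}\label{global}
These local families glue to a proper map $\cX\to\Gr$ with fibres $X_u$. The smooth points of the fibres form a family $\cX^\circ$ with a twistorial connection. Isometries of $\Lambda$ preserving the orientation of $H^+$ act on $\cX$ and preserve the connection.
\end{proposition}

\begin{proof}
Over regular points, two local families are identified by the unique marked isometries. Let $u$ be any point over which both are defined. Choose a real analytic local section $\sigma(\cdot)$ of $S\to\Gr$ with $\sigma(u)$ orthogonal to no root outside $R_u$. By (K2) the two families $\cK$ are isomorphic near $\sigma(u)$, compatibly with the markings.

Both evaluation maps along $\sigma(\cdot)$ are proper. They are bijective on the fibre over $u$, and are local diffeomorphisms of families at its smooth points. For a dense set of $u'$ the class $\sigma(u')$ is orthogonal to no root, and there the marked isometry is one evaluation map composed with the inverse of the other. So the isometries extend to a homeomorphism, which is smooth on $\cX^\circ$.

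Over a regular point, (T1) determines the lift of $\alpha\otimes\tau_1$ up to a holomorphic vector field on a K3 surface, and so determines it uniquely. Hence the connections agree everywhere. The same argument applies to a change of marking.
\end{proof}

\section{Constructing the Implosion $\cQ$}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The torus bundle.} The fibres of $\cX^\circ\to\Gr$ are connected and have $b_1=0$. By Propositions \ref{existence} and \ref{error} there is a global exact potential $(V,F)$. On a regular fibre $F(\beta)$ has class $\beta$ for every $\beta\in H$, by \eqref{potential} and \eqref{first}.

Over the regular points $\cX^\circ$ is a bundle with simply connected base and fibre, and the rest of $\cX^\circ$ has codimension three. So $\cX^\circ$ is simply connected. The group $\pi_2$ of the regular set in $\Gr$ is generated by spheres linking the walls. Each of these lifts, by a local section, to a sphere which is contractible in $\cX^\circ$. Hence $\pi_2(\cX^\circ)$ is generated by spheres in one regular fibre, and $F$ is integral. Let $P^\circ\to\cX^\circ$ be the $T$-bundle with connection whose curvature is $F$.

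\emph{Collapsing.} Near a singular point of a fibre, Lemma \ref{reduction} gives a second exact potential. By Proposition \ref{existence} it differs from $(V,F)$ by terms pulled back from the base. Adding these terms to the potential on $\cM$, we may assume that the two agree.

The part of $\cX^\circ$ cut off by the shell is simply connected, by the argument just given, since its regular fibres are diffeomorphic to neighbourhoods of the exceptional set in $\tilde Y$. So $P^\circ$ is isomorphic there to the free part of $P_0/K$. We enlarge $P^\circ$ by gluing in the whole of $P_0/K$.

The fibre of $P_0/K$ over $x\in X_u$ is $T/c(K_z)$, where $z$ is a semisimple representation lying over $x$. The stabiliser $K_z$ is a product of unitary groups modulo scalars, with one factor for each simple summand. By (A3) its image $c(K_z)$ is the torus $T_x$ generated by the classes $q(\delta,\cdot)$, $\delta\in R_x$.

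We must check that two such local models give the same topology over $x$. Since $T_x$ fixes the points over $x$, their neighbourhoods are determined by the quotient by $T_x$, which is a principal $T/T_x$-bundle near $x$. In each model, the slice theorem on $\cM$ gives a section of this bundle whose connection form is bounded along the fibres $X_{u'}$. So the transition function is continuous on $\cX^\circ$ and uniformly Lipschitz along the fibres.

Take a small geodesic sphere $\Sigma$ about $x$ in $X_u$, and continue it to the nearby fibres. The region that it cuts off in $X_{u'}$ has small volume. By the Bishop--Gromov inequality, every point of that region is close to $\Sigma$. As $\Sigma$ has small diameter, the transition function has small oscillation near $x$, and so extends continuously.

We have obtained a locally compact Hausdorff space $P\to\cX$ with fibres $T/T_x$. This proves (3).

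\emph{The metric.} Over a small open set in $\Gr$, Theorem \ref{local} covers $\cX$ by a relatively compact part of $\cX^\circ$ and finitely many quotients of relatively compact sets. So there is a continuous function $b_0>0$ on $\Gr$ such that, for $b>b_0$, we have $V+b>0$ on the former and $V'+b>0$ on the latter. Put
\[
\cQ=\{(p,b)\in P\times\R:b>b_0\}.
\]
Proposition \ref{metric} and Lemma \ref{reduction} now give (1) and (2). The dimension is $4+57+22+1=84$.
\end{proof}

\begin{remark}
At a singularity of type $A_k$ the group $K$ is a torus and $c$ has finite kernel, so $\cQ$ is an orbifold there. It is smooth if the vanishing cycles span a primitive sublattice of $\Lambda$. For a node, $M=\HH^2$ is the implosion of \cite{DKS} for $SU(2)$, and the collapsed circle is its maximal torus. In every case the local quotients are stratified by quaternionic K\"ahler manifolds \cite{DS}.
\end{remark}

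\section{The Case of a Lattice of Rank Four}

Let $L$ be as in Theorem \ref{complete}. The positive three-planes in $L\otimes\R$ form a hyperbolic three-space $B\subset\Gr$. Each root is non-zero on $L$, so the walls meet $B$ in a discrete set.

Restrict $\cX$ to $B$ and $F$ to $L\otimes\R$. This gives a family with an exact potential, with $m=1$ in the notation of $\S3$. Its torus is $T_L=\mathrm{Hom}(L,\R/\Z)$, and $P_L$ is the quotient of $P|_B$ by the kernel of $T\to T_L$. Over each singular point of a fibre, one circle is collapsed.

Let $n$ be a unit section of $H^-$, and write $\psi_i=e_in$. Then $e_i$ is an orthonormal coframe on $B$, we have $dn=\sum e_i\tau_i$, and $V=V(n,n)$ is a scalar.

\begin{lemma}\label{pde}
At any point where $d_XV=0$, the horizontal Laplacian of $V$ equals $3V$. The terms which can be added to an exact potential, keeping it exact, correspond to the solutions of $\Delta V_0=3V_0$ on $B$.
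\end{lemma}

\begin{proof}
The horizontal part of $d(F(\tau_i))=d\tau_i\wedge F$ shows that the horizontal part of $F(n)$ is $*DV$. The horizontal part of $d(F(n))=\sum e_i\wedge F(\tau_i)$ then says that the horizontal Laplacian of $V$ equals $3V$, up to a term linear in the mixed part of $F$. By \eqref{gamma} this term vanishes where $d_XV=0$.

For a pull-back there is no such term. Conversely, if $\Delta V_0=3V_0$, then the form given by $F_0(\tau_i)=V_0\,e_j\wedge e_k$ and $F_0(n)=*dV_0$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Since $L$ has no null vector, its isometry group is a cocompact lattice. A torsion-free subgroup $\Gamma_L$ of finite index preserves the orientations and the time orientation, and extends to $\Lambda$ by the identity on $L^\perp$. It acts on $\cX|_B$ by Proposition \ref{global}.

By Proposition \ref{existence} and Lemma \ref{pde}, each $\gamma^*V-V$ with $\gamma\in\Gamma_L$ is a solution of $\Delta V_0=3V_0$ on $B$. A partition of unity gives a function $f$ on $B$ such that $V-f$ is invariant, and then $(\Delta-3)f$ is invariant too. The operator $\Delta-3$ is invertible on the closed manifold $B/\Gamma_L$. So we may change $f$ by an invariant function to arrange that $\Delta f=3f$. Subtracting $f$, we obtain an exact potential with $V$ invariant.

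In the proof of Lemma \ref{reduction}, the function $(V+b)^{-1}$ is the squared length of the generator of $\tf^-$, measured orthogonally to the $K$-orbits. At a singular point this generator lies in the stabiliser. Hence $V\to+\infty$ at the singular points. As $(\cX|_B)/\Gamma_L$ is compact, $V$ attains its minimum at a smooth point. There the horizontal Laplacian is non-negative, so Lemma \ref{pde} gives $V\ge0$ everywhere.

The metric \eqref{g} is therefore defined for all $b>0$, on the free part of $\cQ_L=P_L\times\R_+$. It satisfies
\[
g\ge\frac{db^2}{b^2}+\sum_ie_i^2 .
\]
The right-hand side is a complete metric on $B\times\R_+$, and $\cQ_L\to B\times\R_+$ is proper. This proves completeness. The statements about the reductions and the singular set follow from Proposition \ref{metric} and the description of $P_L$.

Finally, fix a prime $\ell$. The space $\Lambda\otimes\mathbb Q_\ell$ contains an anisotropic subspace of dimension four, and anisotropy is an open condition. By weak approximation, the rational subspaces which are anisotropic over $\mathbb Q_\ell$ are dense among the real subspaces of signature $(3,1)$. If such a subspace contains a regular three-plane, its orthogonal complement contains no root. This gives the density statement.
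\end{proof}

\end{document}
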